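\documentclass[letterpaper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\SUM}{\mathsf{SUM}}
\newcommand{\LIN}{\mathsf{LIN}}
\newcommand{\SEG}{\mathsf{SEG}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\ext}{ext}

\begin{document}

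\title[The exact Hough transform]{The exponent $5/2$ for exact summation along digital lines in $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hough transform of an $n\times n$ image lists its sums along about $n^2$ digital straight lines. If the lines may be slightly distorted, $O(n^2\log n)$ additions suffice. For the true lines, the number of additions needed was known to lie between $\Omega(n^2\log n)$ and $O(n^{8/3})$. This paper proves the lower bound $\Omega(n^{5/2})$, which rules out any exact summation scheme of nearly quadratic size. It also shows that $O(n^{5/2}\log n)$ additions and subtractions suffice, whereas schemes that only form sums over line segments need $\Theta(n^{8/3})$ additions. Subtraction is shown to save a power of $n$ when the intercept is resolved into sufficiently fine bins, and only a constant factor for the dyadic approximation. These results answer questions of Khanipov. The exact exponent of the classical transform without subtraction remains open.
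\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Results}

Summing an image along every member of a dense family of straight lines is a basic operation in image analysis, where it is called the Hough transform \cite{DH}, and it is the most direct discretization of the Radon transform. For an $n\times n$ image there are about $n^2$ lines with about $n$ pixels each, so direct summation costs about $n^3$ additions. Nearby lines share many pixels, and one would like to reuse partial sums.

For approximate lines this works very well. The dyadic algorithm described by G\"otz and Druckm\"uller \cite{GD} and Brady \cite{Br} uses $O(n^2\log n)$ additions, but its patterns stray from straight lines by a distance of order $\log n$. Kazimirov and Nikolaev \cite{KN} achieve a bounded deviation with $O(n^2\log^3 n)$ additions. This paper concerns the cost of having no deviation at all.

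\subsection{The classical Hough transform}
Let $n\ge2$ and $G=\{0,\dots,n-1\}^2$. The digital straight lines in the standard parametrization are
\begin{equation}\label{lines}
\Big\{(x,y)\in G:\ y=\fl{\tfrac{tx}{n-1}+\tfrac12}+s\Big\},\qquad 0\le t<n,\quad s\in\Z .
\end{equation}
Call this family $\cH_n$. The \emph{classical Hough transform} of an image $f$ on $G$ is the list of sums $\sum_{p\in B}f(p)$, $B\in\cH_n$. Slopes outside $[0,1]$ are obtained by symmetries of the square.

A \emph{union circuit} is a sequence of subsets of $G$ which begins with the singletons and in which every further set, called a \emph{gate}, is given as the union of two earlier sets, its \emph{operands}. It \emph{computes} a family $\cF$ if every nonempty member of $\cF$ occurs in it. Let $\OR(\cF)$ be the least number of gates in such a circuit. This is the cost of taking the Boolean ``or'', or the maximum, over every member of $\cF$ using that operation alone. If all unions must be disjoint we get the additive complexity $\SUM(\cF)$.

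A \emph{linear circuit} starts from the variables $f(p)$, and each of its gates is the sum or the difference of two earlier terms. Let $\LIN(\cF)$ be the least number of gates needed to obtain all the sums $\sum_{p\in B}f(p)$ with $B\in\cF$ nonempty. Clearly
\[
\OR(\cF)\le\SUM(\cF),\qquad \LIN(\cF)\le\SUM(\cF).
\]

Khanipov \cite{Kh1} proved that $\OR(\cH_n)\ge cn^2\log n$, and that the family $\cD_n$ of dyadic patterns satisfies $\OR(\cD_n)\asymp\SUM(\cD_n)\asymp n^2\log n$. In \cite{Kh2} he obtained $\SUM(\cH_n)=O(n^3/\log n)$. Nikolaev, Ershov, Kroshnin, Limonova, Mukovozov and Faradzhev \cite{NEK} lowered this to $O(n^{8/3})$, for $n$ a power of $8$, by tabulating the sums over short digital segments. To our knowledge the best bounds were therefore
\begin{equation}\label{known}
c\,n^2\log n\le\OR(\cH_n)\le\SUM(\cH_n)\le C\,n^{8/3},
\end{equation}
and no better upper bound was available for $\LIN(\cH_n)$.

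\subsection{Finer bins and subtraction}
The intercept need not be rounded to a whole pixel. For an integer $K\ge1$, let $\cH_{n,K}$ consist of the \emph{bins}
\begin{equation}\label{bins}
B_{t,j}=\Big\{(x,y)\in G:\ \fl{K\big(\tfrac{tx}{n-1}-y\big)+\tfrac12}=j\Big\},\qquad 0\le t<n,\quad j\in\Z .
\end{equation}
Then $\cH_{n,1}=\cH_n$. For each $t$ the bins partition $G$, so $\SUM(\cH_{n,K})\le n^3$.

We consider three questions. The first two are raised in the concluding section of \cite{Kh1}.
\begin{enumerate}
\item Can the lower bound in \eqref{known} be improved? In particular, is exact summation substantially harder than approximate summation?
\item Does subtraction change the order of complexity for the dyadic patterns, or for patterns contained in straight strips?
\item Can the exact transform be computed in fewer than $n^{8/3}$ operations?
\end{enumerate}

For the third question it is useful to single out the schemes that only form sums over segments. A \emph{segment circuit} is a circuit with disjoint unions in which the columns met by each gate are consecutive. We write $\SEG$ for the corresponding complexity. Our results are collected in the following theorem.

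\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that the following hold for all sufficiently large $n$.
\begin{itemize}
\item[(i)] For $1\le K\le c\sqrt n$,
\[
\SUM(\cH_{n,K})\ge\OR(\cH_{n,K})\ge c\,K\,n^{5/2}.
\]
In particular, the classical Hough transform requires $c\,n^{5/2}$ additions.
\item[(ii)] For $1\le K\le\sqrt n$,
\[
\LIN(\cH_{n,K})\le C\sqrt K\,n^{5/2}\log n .
\]
In particular, the classical Hough transform can be computed exactly with $Cn^{5/2}\log n$ additions and subtractions.
\item[(iii)] $c\,n^{8/3}\le\SEG(\cH_n)\le C\,n^{8/3}$.
\item[(iv)] If $n$ is a power of $2$, then $c\,n^2\log n\le\LIN(\cD_n)\le C\,n^2\log n$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) have an immediate consequence.

\begin{corollary}\label{separation}
For large $n$ and $1\le K\le c\sqrt n$,
\[
\frac{\SUM(\cH_{n,K})}{\LIN(\cH_{n,K})}\ge \frac{c}{C}\,\frac{\sqrt K}{\log n}.
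\]
For $K=\fl{c\sqrt n}$ we have $\SUM(\cH_{n,K})\asymp n^3$, so that direct summation is optimal without subtraction, while $\LIN(\cH_{n,K})=O(n^{11/4}\log n)$.
\end{corollary}

Thus Questions (1) and (3) have positive answers. The answer to Question (2) is negative for dyadic patterns and positive for strip patterns.

\begin{remark}
Two things are not proved here. The exponent of $\SUM(\cH_n)$ is confined to $[5/2,8/3]$ but is not determined. Also, Corollary \ref{separation} separates $\SUM$ from $\LIN$ only when $K/\log^2n\to\infty$, and so not for $K=1$. See Conjecture \ref{conj}.
\end{remark}

The lower bound follows the pixels that lie very close to the upper edge of a bin. If one partial sum carries many such pixels to their respective bins, then the slopes of these bins must essentially decrease as the pixels move to the right. This limits the number of pixels that one partial sum can serve. The upper bound writes a straight line as a difference of two parabolas, rounds each parabola to a fine grid, and then repairs the few pixels that the rounding has misplaced.

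Several ingredients come from earlier work. Charging an input--output pair to the wire on which a threshold is crossed is the method of Nechiporuk, Mehlhorn and Pippenger; see \cite{JS}. Points near the boundary of a query are used together with convexity in the lower bounds for online halfspace range searching of Br\"onnimann, Chazelle and Pach \cite{BCP} and Arya, Mount and Xia \cite{AMX}. Chazelle \cite{Ch} proved offline lower bounds for suitably chosen points and thin slabs, whereas here both the points and the strips are prescribed. The parabola identity is Bluestein's \cite{Bl}. It also underlies the fast Radon transform of \cite{ACD}, which sums a trigonometric interpolant of the image rather than its pixels. A rounded convolution followed by an exact sparse correction is used for prime counting in \cite{HKM}. Part (iv) is an application of Morgenstern's determinant bound \cite{Mo}.

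\section{Organization of the paper}
\begin{itemize}[leftmargin=*]
\item Section \ref{sec:prelim} contains a lemma on cutting a union circuit and a lemma on the distribution of pixels near a line of typical slope.
\item Section \ref{sec:lower} proves Theorem \ref{lower}, which contains part (i) of Theorem \ref{main}. It allows arbitrary separated slopes and arbitrary offsets, and so covers the parametrization by angle and distance as well.
\item Section \ref{sec:segments} proves part (iii) and states Conjecture \ref{conj}.
\item Section \ref{sec:algorithm} gives the algorithm of part (ii).
\item Section \ref{sec:dyadic} defines the dyadic patterns and proves part (iv).
\end{itemize}

\section{Notation}
Elements of $G$ are called \emph{pixels}, and the \emph{column} of $(x,y)$ is $x$. The \emph{extent} of a nonempty set $P\subset G$ is
\[
\ext(P)=\max\{x-x':\ (x,y),(x',y')\in P\}.
\]
The distance from $u\in\R$ to the nearest integer is $\|u\|$, and $\tau(m)$ is the number of divisors of $m$. We write $X\asymp Y$ when $X/Y$ is bounded above and below by positive absolute constants. Logarithms are to base $2$.

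\section{Preliminaries}\label{sec:prelim}

\subsection{Cutting a circuit}

\begin{lemma}\label{cut}
Consider a union circuit with $S$ gates, and let $D>0$. Let $\cC$ be a finite indexed collection of pairs $(B,p)$, where $B$ occurs in the circuit, $p\in B$ and $\ext(B)\ge D$. Then $\cC$ can be divided into at most $2S$ classes with the following property. For each class there are sets $P\subset P^+$ of the circuit such that
\[
\ext(P)<D\le\ext(P^+),
\]
and such that $p\in P$ and $P^+\subset B$ for every $(B,p)$ in the class.
\end{lemma}

\begin{proof}
Given $(B,p)$, start at a gate equal to $B$ and pass repeatedly to an operand that contains $p$. This produces a decreasing chain of sets which ends at $\{p\}$. The first set has extent at least $D$ and the last has extent $0$. Hence some step leads from a gate $P^+$ of extent at least $D$ to an operand $P$ of extent less than $D$. Classify $(B,p)$ by this gate and this operand. There are at most $2S$ possibilities.
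\end{proof}

\subsection{Regular slopes}
Let $Q$ be a positive integer and $0<\eta<1$. We call $a\in[0,1]$ \emph{regular} if there are coprime integers $r,q$ with
\[
\eta Q\le q\le Q,\qquad |qa-r|<1/Q .
\]

\begin{lemma}\label{regular}
Put $w=3/(\eta Q)$, and suppose that $w\le1$ and $Q^2\le n$.
\begin{itemize}
\item[(i)] A subset of $[0,1]$ whose points are at mutual distances at least $1/n$ contains at most $6\eta n$ points that are not regular.
\item[(ii)] Let $a$ be regular, let $b\in\R$, and let $J$ be an open arc of length $w$ in $\R/\Z$. Among any $Q$ consecutive integers there is an $x$ with $ax+b\in J$ modulo $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Dirichlet's theorem, for every $a\in[0,1]$ there are coprime $r,q$ with $1\le q\le Q$ and $|qa-r|<1/Q$. Necessarily $0\le r\le q$. If $a$ is not regular then $q<\eta Q$. For given $r$ and $q$, the point $a$ lies in an interval of length $2/(qQ)$. Since $qQ\le n$, this interval holds at most $2n/(qQ)+1\le3n/(qQ)$ points of the set. The total is at most
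\[
\sum_{1\le q<\eta Q}(q+1)\frac{3n}{qQ}\le6\eta n .
\]

(ii) Let $x_0$ be the first of the $Q$ integers. The points $ax_0+b+ir/q$, $0\le i<q$, are equally spaced modulo $1$, with spacing $1/q\le w/3$. One of them lies in the closed middle third of $J$. It differs from $a(x_0+i)+b$ by $i\,|a-r/q|<1/Q\le w/3$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{Hough families}
Let $0<\gamma\le1$, and let $K\ge1/2$ be real. Suppose we are given at least $\gamma n$ triples of real numbers $(a_t,\kappa_t,\beta_t)$ such that
\[
a_t\in[0,1],\qquad |a_t-a_{t'}|\ge1/n\ \text{ for }t\ne t',\qquad K\le\kappa_t\le2K .
\]
The associated \emph{$(\gamma,K)$-Hough family} consists of the bins
\[
B_{t,j}=\{(x,y)\in G:\ \fl{\kappa_t(a_tx-y)+\beta_t}=j\},\qquad j\in\Z .
\]
The family $\cH_{n,K}$ is a $(1,K)$-Hough family.

\begin{theorem}\label{lower}
For each $\gamma\in(0,1]$ there is $c_\gamma>0$ with the following property. If $1/2\le K\le c_\gamma\sqrt n$ and $\cF$ is a $(\gamma,K)$-Hough family, then
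\[
\OR(\cF)\ge c_\gamma K n^{5/2}.
\]
The same bound holds for the subfamily of bins of extent at least $n/4$.
\end{theorem}

We first fix the parameters of the proof. Put $\eta=\gamma/12$ and assume that
\begin{equation}\label{range}
1/2\le K\le(\eta/6)^{3/2}\sqrt n .
\end{equation}
This forces $n\ge54/\eta^3>144$. Define
\begin{equation}\label{parameters}
Q=\big\lceil(Kn)^{1/3}\big\rceil,\qquad w=\frac{3}{\eta Q},\qquad A=\frac{\eta}{2640\,Q^2},\qquad N=\fl{\frac n{2Q}} .
\end{equation}
By \eqref{range} we have $K/Q\le(K^2/n)^{1/3}\le\eta/6$ and $Q\le2(Kn)^{1/3}\le2\sqrt{\eta n/6}$. It follows that
\begin{equation}\label{facts1}
Kn\le Q^3\le8Kn,\qquad Q\le\sqrt n\le\frac n{12},\qquad N\ge\frac n{4Q},
\end{equation}
and
\begin{equation}\label{facts2}
w\le\frac1{2K}\le1,\qquad \frac{w}{AQ}=\frac{7920}{\eta^2},\qquad AKwn\le\frac1{880}.
\end{equation}
In particular Lemma \ref{regular} applies, and $AQ\le w$.

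A bin is always understood to carry its index $(t,j)$. The \emph{upper edge} of $B=B_{t,j}$ is the affine function
\[
h_B(x)=a_tx+(\beta_t-j)/\kappa_t .
\]
The \emph{depth} of the pixel $(x,y)$ relative to $B$ is $h_B(x)-y$. A pixel belongs to $B$ exactly when its depth lies in $[0,1/\kappa_t)$.

\subsection{Contacts}
Call the bin $B=B_{t,j}$ \emph{good} if $a_t$ is regular and $0\le h_B(0)<n/2$. By Lemma \ref{regular}(i), at least $\gamma n/2$ slopes are regular. For fixed $t$ the numbers $h_B(0)$ form a progression with difference at most $1/K$, so at least $\fl{Kn/2}\ge Kn/4$ of them lie in $[0,n/2)$. Hence there are at least $\gamma Kn^2/8$ good bins.

Let $B$ be good and $0\le k<N$. By Lemma \ref{regular}(ii) there is an integer $x\in[kQ,(k+1)Q)$ for which the fractional part of $h_B(x)$ is less than $w$. Choose one, and put
\[
p(B,k)=(x,\fl{h_B(x)}).
\]
Since $0\le x<n/2$, we have $0\le h_B(x)<n$, so $p(B,k)$ is a pixel. Its depth is less than $w\le1/\kappa_t$, so it belongs to $B$. Comparing $p(B,0)$ with $p(B,N-1)$, we see that every good bin satisfies
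\begin{equation}\label{long}
\ext(B)\ge(N-2)Q\ge n/2-3Q\ge n/4 .
\end{equation}

Call the pair $(B,k)$, where $B=B_{t,j}$, \emph{crowded} if there is a bin $B'=B_{t',j'}$ with
\[
t'\ne t,\qquad|a_{t'}-a_t|<A,\qquad|h_{B'}(kQ)-h_B(kQ)|<2w .
\]
A \emph{contact} is a pair $(B,p(B,k))$ such that $B$ is good, $0\le k<N$, and $(B,k)$ is not crowded. Its \emph{slope} is $a_t$ and its \emph{column} is that of $p(B,k)$. Theorem \ref{lower} will follow from the next two lemmas.

\begin{lemma}\label{many}
There are at least $\gamma Kn^3/(64Q)$ contacts.
\end{lemma}

\begin{proof}
Fix a good bin $B=B_{t,j}$ and an index $t'\ne t$ with $\delta=|a_{t'}-a_t|<A$. The upper edges of the bins $B_{t',j'}$ have the form $a_{t'}x+b_{j'}$, where the $b_{j'}$ form a progression with difference at least $1/(2K)$. Put
\[
u_k=h_B(kQ)-a_{t'}kQ,\qquad 0\le k<N.
\]
We count the $k$ for which $|u_k-b_{j'}|<2w$ for some $j'$.

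The $u_k$ form a progression with step $\delta Q$ inside an interval of length at most $\delta n/2$. The number of $b_{j'}$ within $2w$ of that interval is at most
\[
2K(\delta n/2+4w)+1\le K\delta n+5\le11K\delta n ,
\]
where we used $Kw\le1/2$ and $K\delta n\ge1/2$. Since $\delta Q\le AQ\le w$, each such $b_{j'}$ is within $2w$ of at most $4w/(\delta Q)+1\le5w/(\delta Q)$ of the $u_k$. Thus $t'$ accounts for at most $55Kwn/Q$ values of $k$.

The slopes are $1/n$-separated, so there are at most $2An$ choices of $t'$. By \eqref{facts2}, the number of $k$ for which $(B,k)$ is crowded is at most
\[
110\,AKwn\cdot\frac nQ\le\frac n{8Q}.
\]
As $N\ge n/(4Q)$, each good bin gives at least $n/(8Q)$ contacts. There are at least $\gamma Kn^2/8$ good bins.
\end{proof}

Two contacts $(B,p)$ and $(B',p')$ are \emph{compatible} if $p\in B'$ and $p'\in B$.

\begin{lemma}\label{few}
Consider a set of pairwise compatible contacts whose columns lie in an interval of length $D$ and whose slopes lie in an interval of length $E$. Its cardinality is at most
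\[
\frac{127}{\eta}\Big(\frac DQ+\frac EA+3\Big).
\]
\end{lemma}

\begin{proof}
Let $(B,p)$ and $(B',p')$ be two of the contacts, with columns $x,x'$ and slopes $a,a'$. Put $\Delta=h_{B'}-h_B$. The pixel $p$ has depth less than $w$ relative to $B$ and nonnegative depth relative to $B'$. The same holds for $p'$ with the two bins exchanged. Therefore
\begin{equation}\label{twosided}
\Delta(x)>-w,\qquad\Delta(x')<w .
\end{equation}
Subtracting gives
\begin{equation}\label{monotone}
(a'-a)(x'-x)<2w .
\end{equation}

Assign to a contact with column $x$ and slope $a$ the \emph{cell} $(k,l)=(\fl{x/Q},\fl{a/A})$. We claim that distinct contacts of our set have distinct cells. Suppose that the two contacts above share the cell $(k,l)$. If $a=a'$, then $B$ and $B'$ have the same index $t$ and both contain $p$. Hence $B=B'$, and $p=p(B,k)=p'$. If $a\ne a'$, then $|a-a'|<A$, so $\Delta$ varies by at most $AQ\le w$ on $[kQ,(k+1)Q)$. Now \eqref{twosided} gives $|\Delta(kQ)|<2w$. This makes $(B,k)$ crowded, which it is not. The claim follows.

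Next suppose that the two cells are $(k,l)$ and $(k+i,l+i)$ with $i\ge1$. Then $x'-x>(i-1)Q$ and $a'-a>(i-1)A$. By \eqref{monotone} and \eqref{facts2},
\[
(i-1)^2<\frac{2w}{AQ}<\Big(\frac{126}{\eta}\Big)^2 .
\]
So each value of $k-l$ is taken by at most $2+126/\eta\le127/\eta$ contacts of the set. Finally, $k$ varies by at most $D/Q+1$ and $l$ by at most $E/A+1$. Hence $k-l$ takes at most $D/Q+E/A+3$ values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take a union circuit with $S$ gates which computes all bins of extent at least $n/4$. By \eqref{long} it computes all good bins, and we may apply Lemma \ref{cut} to the collection of all contacts with $D=\sqrt n$.

Consider one class, with its sets $P\subset P^+$. Any two contacts $(B,p)$ and $(B',p')$ in it are compatible, because $p,p'\in P\subset B\cap B'$. Their columns lie in an interval of length $\sqrt n$, because $\ext(P)<\sqrt n$.

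The set $P^+$ contains pixels $(x_1,y_1)$ and $(x_2,y_2)$ with $x_2-x_1\ge\sqrt n$. If a bin of slope $a$ contains both, then their depths differ by less than $1/K$, and so
\[
\Big|a-\frac{y_2-y_1}{x_2-x_1}\Big|<\frac1{K\sqrt n}.
\]
Hence the slopes in the class lie in an interval of length $E=2/(K\sqrt n)$. By \eqref{parameters} and \eqref{facts1},
\[
\frac EA=\frac{5280\,Q^2}{\eta K\sqrt n}\le\frac{42240}{\eta}\cdot\frac{\sqrt n}{Q},\qquad 1\le\frac{\sqrt n}{Q}.
\]
Lemma \ref{few} shows that the class has at most $C_\gamma\sqrt n/Q$ members, where $C_\gamma$ depends only on $\gamma$. There are at most $2S$ classes, so Lemma \ref{many} gives
\[
2S\cdot C_\gamma\frac{\sqrt n}{Q}\ge\frac{\gamma Kn^3}{64Q}.
\]
Thus $S\ge\gamma Kn^{5/2}/(128C_\gamma)$. We take $c_\gamma=\min\{(\eta/6)^{3/2},\gamma/(128C_\gamma)\}$.
\end{proof}

\begin{remark}
In the parametrization of \cite{DH} with $n$ angles and unit steps in the distance, one octant consists of the bins $\fl{x\sin\theta_t-y\cos\theta_t+1/2}=j$ with $\theta_t=\pi t/n$ and $0\le t\le n/4$. These form a $(1/4,1/2)$-Hough family, with $a_t=\tan\theta_t$ and $\kappa_t=\cos\theta_t$. So this form of the transform also requires $\Omega(n^{5/2})$ additions.
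\end{remark}

\begin{remark}
Two pixels at horizontal distance at least $n/4$ determine the slope of a strip of bounded width through them up to $O(1/n)$, and bins with the same $t$ are disjoint. Hence the bins of $\cH_{n,K}$ of extent at least $n/4$ form a strip pattern set of bounded width and density in the sense of \cite{Kh1}. By the last assertion of Theorem \ref{lower}, Corollary \ref{separation} applies to this subfamily too.
\end{remark}

\section{Circuits built from segments}\label{sec:segments}

A full digital segment determines the slope of a line through it much more precisely than its two endpoints do. This allows us to cut a segment circuit at a smaller extent. The upper bound below is that of \cite{NEK}. We include its short proof in order to cover every $n$.

\begin{theorem}\label{segments}
$\SEG(\cH_n)\asymp n^{8/3}$.
\end{theorem}

\begin{proof}
For the lower bound we may assume that $n$ is large. Use the notation of Section \ref{sec:lower} with $\gamma=K=1$ and $\kappa_t=1$, so that $Q=\lceil n^{1/3}\rceil$. Take a segment circuit with $S$ gates computing $\cH_n$, and apply Lemma \ref{cut} to the contacts with $D=3Q\le n/4$. As before, the contacts of one class are pairwise compatible, and their columns lie in an interval of length $3Q$.

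Let $(B,p)$ and $(B',p')$ be in the same class, with slopes $a$ and $a'$. The bin $B$ has at most one pixel in each column, and the columns of $P^+\subset B$ are consecutive. Therefore
\[
P^+=\{(x,\fl{h_B(x)}):\ x_1\le x\le x_2\},\qquad x_2-x_1\ge3Q .
\]
By Lemma \ref{regular}(ii), among the first $Q$ of these columns there is one, say $u$, in which the depth relative to $B$ is less than $w$. Among the last $Q$ there is one, say $v$, in which this depth exceeds $1-w$. Both pixels have depth in $[0,1)$ relative to $B'$. So $\Delta=h_{B'}-h_B$ satisfies $\Delta(u)>-w$ and $\Delta(v)<w$. Since $v-u\ge Q$, we get $a'-a<2w/Q$, and by symmetry $|a'-a|<2w/Q$.

Lemma \ref{few} now applies with $D=3Q$ and $E=2w/Q$. By \eqref{facts2}, each class has a bounded number of members. Lemma \ref{many} gives $S\ge cn^3/Q\ge c'n^{8/3}$.

For the upper bound, recall that there are $O(\ell^3)$ sequences of the form
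\[
(\fl{ai+b}-\fl b)_{0\le i<\ell},\qquad a\in[0,1],\quad b\in\R;
\]
see \cite{Mi}. So for an interval $I$ of $\ell\le n$ columns there are $O(n\ell^3)$ distinct nonempty sets $B\cap(I\times\Z)$ with $B\in\cH_n$. Let $R\asymp n^{1/3}$ be a power of $2$. Compute all these sets for all dyadic intervals $I$ of length $\ell\le R$, each from its two halves. The number of gates is
\[
\sum_{\ell=2,4,\dots,R}O\Big(\frac n\ell\cdot n\ell^3\Big)=O(n^2R^2).
\]
Then assemble each of the $O(n^2)$ lines from left to right out of $O(n/R)$ pieces. This is a segment circuit with $O(n^2R^2+n^3/R)=O(n^{8/3})$ gates.
\end{proof}

Theorem \ref{lower} loses a factor $n^{1/6}$ against Theorem \ref{segments}, because a gate with a curved upper boundary can carry that many contacts. Such gates seem hard to combine without overlaps, which suggests the following.

\begin{conjecture}\label{conj}
$\SUM(\cH_n)=n^{8/3-o(1)}$.
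\end{conjecture}

Together with the next section, this would extend the separation in Corollary \ref{separation} to $K=1$.

\section{An exact algorithm with subtraction}\label{sec:algorithm}

\begin{theorem}\label{algorithm}
For $n\ge2$ and integers $1\le K\le\sqrt n$,
\[
\LIN(\cH_{n,K})=O\big(\sqrt K\,n^{5/2}\log n\big).
\]
\end{theorem}

\subsection{Convolution by additions and subtractions}
We use the following result of Cantor and Kaltofen.

\begin{proposition}[\cite{CK}]\label{CK}
Two polynomials of degree less than $M$ with coefficients in an arbitrary algebra can be multiplied by a circuit of depth $O(\log M)$ that consists of $O(M\log M)$ multiplications and $O(M\log M\log\log M)$ additions and subtractions in the algebra. The implied constants do not depend on the algebra.
\end{proposition}

\begin{lemma}\label{convolution}
Let $\chi$ be a fixed polynomial of degree less than $M$ with coefficients in $\{0,1\}$. There is a linear circuit with $O(M\log^2M)$ gates which, given the coefficients of a polynomial $g$ of degree less than $M$, computes the coefficients of $\chi g$.
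\end{lemma}

\begin{proof}
Let $V$ be the free abelian group generated by the coefficients of $g$. Make $\Z\oplus V\oplus V$ into an algebra by setting
\[
(\lambda,u,v)\cdot(\lambda',u',v')=(0,0,\lambda u').
\]
Run the circuit of Proposition \ref{CK} on the polynomials with coefficients $(\chi_i,0,0)$ and $(0,g_i,0)$. The third components of the outputs are the coefficients of $\chi g$.

The first component of each gate is an integer that does not depend on $g$. Products have first component $0$, so these integers are at most $2^{O(\log M)}$ in absolute value. We simulate the other two components by a linear circuit. An addition or subtraction in the algebra costs two gates. A multiplication amounts to multiplying an element of $V$ by a known integer with $O(\log M)$ binary digits, which costs $O(\log M)$ gates by repeated doubling.
\end{proof}

\subsection{Rounded parabolas}
Put $m=n-1$ and
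\[
r(t,x)=\fl{\frac{Ktx}{m}+\frac12},\qquad0\le t,x\le m .
\]
By \eqref{bins}, the sums to be computed are
\[
H(t,j)=\sum_{(x,y)\in G:\ r(t,x)-Ky=j}f(x,y).
\]
Let $L\le n$ be a positive integer, and define
\[
\rho(u)=\fl{\frac{LKu^2}{2m}},\qquad\sigma(t,x)=\rho(t)+\rho(x)-\rho(t-x),\qquad\tilde r(t,x)=\fl{\frac{\sigma(t,x)}L+\frac12}.
\]
Since $t^2+x^2-(t-x)^2=2tx$, we have
\begin{equation}\label{close}
\Big|\frac{\sigma(t,x)}{L}-\frac{Ktx}{m}\Big|<\frac2L .
\end{equation}
Let $\tilde H(t,j)$ be defined like $H(t,j)$, with $\tilde r$ in place of $r$.

\begin{lemma}\label{approximate}
All the sums $\tilde H(t,j)$ can be computed by a linear circuit with $O(LKn^2\log^2n)$ gates.
\end{lemma}

\begin{proof}
Define two arrays on $\Z^2$. Put $g(x,\rho(x)-LKy)=f(x,y)$ for $(x,y)\in G$, and put $\chi(u,-\rho(u))=1$ for $|u|\le m$. All other entries are zero. For $0\le t\le m$, the value $(\chi*g)(t,v)$ of their convolution is the sum of $f(x,y)$ over the pixels with $\rho(x)-LKy-\rho(t-x)=v$, that is, with
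\[
\sigma(t,x)-LKy=v+\rho(t).
\]
The condition $\tilde r(t,x)-Ky=j$ says that $L(j-\frac12)\le\sigma(t,x)-LKy<L(j+\frac12)$. Hence
\begin{equation}\label{collect}
\tilde H(t,j)=\sum_{v:\ L(j-1/2)\le v+\rho(t)<L(j+1/2)}(\chi*g)(t,v).
\end{equation}

Both arrays are supported in a box of size $O(n)\times O(LKn)$. Writing them out row by row, with enough zeros between the rows, turns their convolution into a product of two polynomials of degree $O(LKn^2)$. By Lemma \ref{convolution} this costs $O(LKn^2\log^2n)$ gates. Each entry of $\chi*g$ occurs in at most one of the sums \eqref{collect}, so these take $O(LKn^2)$ further gates.
\end{proof}

\begin{lemma}\label{errors}
The number of pairs $(t,x)$ with $\tilde r(t,x)\ne r(t,x)$ is $O(n^2/L+Kn\,\tau(m))$.
\end{lemma}

\begin{proof}
By \eqref{close}, such a pair satisfies $\|Ktx/m+1/2\|<2/L$. Fix $t$ and let $e=\gcd(Kt,m)$. As $x$ runs through $0,\dots,m-1$, the number $Ktx/m$ modulo $1$ takes each multiple of $e/m$ exactly $e$ times. An interval of length $4/L$ contains at most $4m/(Le)+1$ such multiples. Allowing for $x=m$, we get at most $4m/L+e+1$ values of $x$. Finally,
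\[
\sum_{t=0}^m\gcd(Kt,m)\le m+K\sum_{t=1}^m\gcd(t,m)\le m+K\sum_{d\mid m}d\cdot\frac md=m+Km\,\tau(m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{algorithm}]
Compute $\tilde H$ by Lemma \ref{approximate}. Then, for each pair $(t,x)$ with $\tilde r(t,x)\ne r(t,x)$ and each $y$, subtract $f(x,y)$ from the entry $(t,\tilde r(t,x)-Ky)$ and add it to the entry $(t,r(t,x)-Ky)$. The result is exactly $H$. Each pair costs $2n$ gates, so by Lemma \ref{errors} the total is
\begin{equation}\label{total}
O\Big(LKn^2\log^2n+\frac{n^3}{L}+Kn^2\tau(m)\Big).
\end{equation}
Take $L=\lceil\sqrt{n/K}/\log n\rceil$. Since $\sqrt{n/K}\ge n^{1/4}$, we have $L\asymp\sqrt{n/K}/\log n$, and the first two terms are $O(\sqrt K\,n^{5/2}\log n)$. The divisor bound $\tau(m)=O(n^{1/4})$ and the inequality $\sqrt K\le n^{1/4}$ show that the last term is $O(\sqrt K\,n^{5/2})$.
\end{proof}

\begin{remark}
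The circuit is valid for pixel values in any abelian group. If multiplication by complex constants is allowed, the fast Fourier transform replaces $\log^2n$ by $\log n$ in \eqref{total}. The classical Hough transform then takes $O(n^{5/2}\sqrt{\log n})$ arithmetic operations.
\end{remark}

\begin{question}
Is $\LIN(\cH_n)=O(n^{5/2-\varepsilon})$ for some $\varepsilon>0$?
\end{question}

\section{Subtraction and the dyadic transform}\label{sec:dyadic}

Let $n=2^d$ with $d\ge1$. Define integers $\ell^{(k)}_t(x)$, $0\le t,x<2^k$, by $\ell^{(0)}_0(0)=0$ and, for $\varepsilon\in\{0,1\}$,
\[
\ell^{(k+1)}_{2t+\varepsilon}(x)=
\begin{cases}
\ell^{(k)}_t(x),&0\le x<2^k,\\
t+\varepsilon+\ell^{(k)}_t(x-2^k),&2^k\le x<2^{k+1}.
\end{cases}
\]
The family $\cD_n$ consists of the $n^2$ cyclic patterns
\[
\{(x,\ (\ell^{(d)}_t(x)+s)\bmod n):\ 0\le x<n\},\qquad0\le t,s<n .
\]
Up to an exchange of the axes, this is the definition in \cite{Kh1}. The recursion computes $\cD_n$ in $d$ rounds of $n^2$ additions, so $\LIN(\cD_n)\le n^2\log n$. The next bound completes the proof of Theorem \ref{main}.

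\begin{theorem}\label{dyadic}
$\LIN(\cD_n)\ge\frac18n^2\log n-n^2$.
\end{theorem}

\begin{proof}
Let $T$ be the $n^2\times n^2$ incidence matrix of $\cD_n$, and suppose that a linear circuit with $S$ gates computes its rows. We first recall Morgenstern's argument \cite{Mo}. Consider the matrix whose rows are all the linear forms obtained so far. At the start its minors are at most $1$ in absolute value. By multilinearity, each gate at most doubles the largest absolute value of a minor. So every minor of $T$ is at most $2^S$ in absolute value. By the Cauchy--Binet formula, $\det(I+TT^*)$ is the sum of the squares of all minors of $T$, including the empty one. Hence
\begin{equation}\label{detupper}
\det(I+TT^*)\le4^{n^2}\,4^S .
\end{equation}

The discrete Fourier transform in the cyclic variable makes $T$ unitarily equivalent to the direct sum of the matrices $T_d(z)$ over the $n$th roots of unity $z$, where
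\[
T_k(z)=\big(z^{\ell^{(k)}_t(x)}\big)_{0\le t,x<2^k}.
\]
If $R_t$ is row $t$ of $T_k(z)$, then rows $2t$ and $2t+1$ of $T_{k+1}(z)$ are $(R_t,z^tR_t)$ and $(R_t,z^{t+1}R_t)$. Subtracting the first from the second and reordering the rows leaves a block triangular matrix. Thus
\[
|\det T_{k+1}(z)|=|1-z|^{2^k}\,|\det T_k(z)|^2,
\]
and by induction $|\det T_d(z)|=|1-z|^{dn/2}$. At least $n/2$ of the roots have $\operatorname{Re}z\le0$, and these satisfy $|1-z|^2\ge2$. Therefore
\[
\det(I+TT^*)\ge\prod_{z^n=1}\max\{1,|\det T_d(z)|^2\}\ge2^{dn^2/4}.
\]
Comparing with \eqref{detupper} gives $S\ge dn^2/8-n^2$.
\end{proof}

\end{document}
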